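\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fP}{{\mathfrak P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}

\title{The Class Number One Problem for Cubic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\parskip=1pt
\tableofcontents
\parskip=5pt

\section{Introduction}

Three classical facts describe the elliptic curves with complex multiplication. Every imaginary quadratic order is the endomorphism ring of such a curve. The curves belonging to a given order are counted by a class number and form one Galois orbit. Finally, by the theorem of Heegner, Baker and Stark, exactly thirteen of these curves can be defined over $\QQ$.

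A smooth cubic surface $S$ also has an abelian variety $J(S)$. It has dimension five, and the ring $\ZZ[\omega]$, where $\omega=e^{2\pi i/3}$, acts on it \cite{ACT}. Carlson and Toledo \cite{CT} showed that $J(S)$ can be simple with complex multiplication by a field $K_0(\omega)$, where $K_0$ is totally real of degree five. Their construction depends on a generator of the different of $K_0$ with prescribed signs, which they search for one field at a time.

Here we prove counterparts of all three classical facts for these surfaces. Every totally real quintic field occurs. For the maximal order we count the surfaces and find their Galois orbits. The main result is the solution of the class number one problem, with no restriction on the order:
\begin{quote}
\emph{There are exactly two smooth cubic surfaces over $\QQ$ whose abelian variety is simple and has more endomorphisms than $\ZZ[\omega]$.}
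\end{quote}
One is the example of \cite{CT}, built from the eleventh roots of unity. The other comes from the forty-first roots of unity.

\section{Statement of results}

\subsection{Notation}

We write $\EEE=\ZZ[\omega]$, $k=\QQ(\omega)$ and $\theta=i\sqrt3$, and we let $E=\CC/\EEE$ be the Fermat elliptic curve. Cubic surfaces are smooth. Isomorphisms, endomorphisms and simplicity are understood over $\CC$, and $\End^0=\End\otimes\QQ$.

Throughout, $K_0$ is a totally real quintic field and $K=K_0(\omega)$. A prime of $K_0$ ramifies in $K$ exactly when it lies over $3$ with odd ramification index. Let $t$ be the number of these primes. Since five is odd, $t\ge1$. We put
\[
 h^-=h(K)/h(K_0),\qquad H=h^-/2^{t-1},
\]
where $h$ is the class number. The roots of unity of $K$ form the group $\mu_6$, since $6\mid n$ and $\varphi(n)\mid10$ force $n=6$. The group $\Aut(K/k)=\Aut(K_0)$ is trivial unless $K_0/\QQ$ is cyclic. In the cyclic case $2$ and $3$ are unramified in $K_0$, and $t$ is $1$ or $5$ according as $3$ is inert or split.

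\subsection{The abelian variety of a cubic surface}
\label{sub:facts}

Let $J(S)$ be the intermediate Jacobian of the cyclic triple cover of $\PP^3$ branched along $S$. It is principally polarized. One generator $\sigma$ of the covering group has \emph{type $(4,1)$}: on the tangent space it has the eigenvalue $\omega$ four times and $\bar\omega$ once. We use the following known facts.
\begin{itemize}
\renewcommand{\labelitemi}{$\circ$}
\item The polarized pair $(J(S),\sigma)$ determines $S$, and $\Aut(S)$ is the automorphism group of this pair modulo $\mu_6$. Every simple principally polarized fivefold with an automorphism of order three and type $(4,1)$ arises from a smooth $S$. See \cite[\S2]{ACT} and \cite[\S2]{CT}.
\item The construction is algebraic over $\QQ$, so $J(S^\gamma)\cong J(S)^\gamma$ as polarized varieties for all $\gamma\in\Aut(\CC)$. See \cite{Deligne} and \cite[\S3]{A1}.
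\end{itemize}

Suppose that $J(S)$ is simple and $\End J(S)\ne\EEE$. The division algebra $\End^0J(S)$ contains $k$ properly and acts on a rational vector space of dimension ten. It therefore has dimension ten, and it is commutative because ten is squarefree. Thus it is a CM field of the form $K_0(\omega)$; compare \cite[\S3.3]{A2}. In this case $\sigma$ is determined by $J(S)$. The automorphisms of the polarized variety are roots of unity, so $\Aut(S)$ is trivial. By Weil descent and the anticanonical embedding, $S$ is then given by a cubic form over its field of moduli.

\subsection{The period vector}
\label{sub:period}

With $\omega$ acting as $\sigma$, the group $H_1(J(S),\ZZ)$ is isometric to $\EEE^5$ with the hermitian form $-|x_0|^2+|x_1|^2+\dots+|x_4|^2$. The complex structure of $J(S)$ on $\EEE^5\otimes\RR=\CC^5$ is $-i$ on a negative line $\ell$ and $i$ on $\ell^\perp$. The \emph{normalized period vector} is the generator $v=(1,b_1,\dots,b_4)$ of $\ell$. It agrees with that of \cite{CT} up to signs of coordinates and complex conjugation, which affect nothing below.

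\subsection{New results}

By \cite[Theorem 1]{CT}, the vector $v$ is rational over $k$ exactly when $J(S)$ is isogenous to $E^5$. We begin with an elementary criterion that covers every kind of complex multiplication.

\begin{theorem}
\label{thm:period}
The variety $J(S)$ is of CM type if and only if $v$ is algebraic and orthogonal to each of its other conjugates over $k$. In that case $F=k(b_1,\dots,b_4)$ is a CM field, $m=[F:k]\le5$, and $J(S)$ is isogenous to $B\times E^{5-m}$, where $\dim B=m$ and $F\subset\End^0B$.
\end{theorem}

The next two theorems strengthen \cite[Theorem 2]{CT}. An order is \emph{Gorenstein} if its trace dual is locally principal. Maximal orders and orders $\ZZ[a]$ are examples.

\begin{theorem}
\label{thm:count}
Let $K_0$ be any totally real quintic field.
\begin{enumerate}
\item[(a)] Let $\OOO$ be $\OOO_K$, or $R[\omega]$ for a Gorenstein order $R$ of $K_0$. There is a smooth cubic surface $S$ with $J(S)$ simple and $\End J(S)\cong\OOO$. There is none for $R[\omega]$ when $R=\ZZ+2\OOO_{K_0}$.
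\item[(b)] Exactly $5h^-/|\Aut K_0|$ cubic surfaces have $\End J(S)\cong\OOO_K$.
\item[(c)] If $K_0$ is not cyclic, these surfaces form $2^{t-1}$ orbits under $\Aut(\CC)$, each of size $5H$. If $K_0$ is cyclic and $3$ is inert, they form one orbit, of size $H$. If $K_0$ is cyclic and $3$ splits, they form one orbit of size $H$ and three of size $5H$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:main}
Up to isomorphism, exactly two smooth cubic surfaces $S$ defined over $\QQ$ have $J(S)$ simple and $\End J(S)\ne\ZZ[\omega]$. Their endomorphism rings are the maximal orders of $K_0(\omega)$, where $K_0$ is the quintic subfield of $\QQ(e^{2\pi i/11})$ or of $\QQ(e^{2\pi i/41})$. No further surface appears if $\QQ$ is replaced by any extension of $\QQ$ or of $k$ of degree at most four.
\end{theorem}

The bound four is sharp. The field of conductor $41$ has $h^-=16$ and $t=5$, so by Theorem \ref{thm:count} it also gives fifteen surfaces of degree five over $\QQ$.

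\noindent
{\bf Remark.} The criterion of \cite{CT} was verified there for $412$ of the $414$ fields of discriminant less than $10^6$. Achter \cite{A2} classified the Hodge groups of the varieties $J(S)$, and he constructed examples assuming that the inverse different of $K_0$ is a square in the strict class group. For the maximal order, existence and the total count in Theorem \ref{thm:count} are also consequences of the classical theory of Shimura and Taniyama \cite[\S14]{Shimura}, once one notices that $K/K_0$ ramifies at a finite prime.

Analogues of Theorem \ref{thm:main} for maximal orders are known in dimension two, by Murabayashi--Umegaki \cite{MU} and K{\i}l{\i}\c{c}er--Streng \cite{KS}, and in dimension three, by K{\i}l{\i}\c{c}er and Streng; see \cite{Quartics}, and \cite{LS} for Picard curves. From these works we take the plan of reducing to $h^-=2^{t-1}$ and then bounding $h^-$ from below in the manner of Louboutin \cite{L2}. The imaginary abelian fields with $h^-=1$ were determined by Chang and Kwon \cite{CK}. That accounts for the case $t=1$ of Proposition \ref{prop:fields} below, although our proof does not use it.

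\section{Period vectors of CM type}

We prove Theorem \ref{thm:period}. Let $V=H_1(J(S),\QQ)=k^5$. By (\ref{sub:period}), a $k$-linear map of $V$ belongs to $\End^0J(S)$ if and only if it preserves $\ell$ and $\ell^\perp$.

Suppose that $J(S)$ is of CM type. Then every maximal commutative semisimple subalgebra of $\End^0J(S)$ has dimension ten. Choose one that contains $k$. The space $V$ is free of rank one over it, so $V\otimes_k\CC$ is the sum of five eigenlines with distinct characters, and $\Aut(\CC/k)$ permutes these lines. One of them is $\ell$ and the other four lie in $\ell^\perp$. Hence $v$ is algebraic and orthogonal to its other conjugates.

Conversely, let $v=v_1,\dots,v_m$ be the conjugates of $v$ under the $k$-embeddings $\tau_j$ of $F$, and suppose that $v_j\in\ell^\perp$ for $j>1$. Then $v_1$ is not in the span of the others. By Galois symmetry the same holds for each $v_j$. So the $v_j$ are a basis of $W\otimes_k\CC$ for a subspace $W\subset V$ of dimension $m$. The splitting $V=W\oplus W^\perp$ is preserved by the complex structure, which is the scalar $i$ on the second summand. It gives an isogeny of $J(S)$ with $B\times E^{5-m}$.

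Let $x\in F$ act on $v_j$ by $\tau_j(x)$. This action is defined over $k$ and commutes with the complex structure, so $F\subset\End^0B$. The adjoint of $x$ is defined over $k$ and preserves $\ell$, hence every line $\CC v_j$. It therefore commutes with $F$, and it lies in $F$ because $\dim_FW=1$. Thus $F$ carries a positive involution. As it contains $k$, it is a CM field. \qed

\section{Proof of the second theorem}

\subsection{Lattices}
\label{sub:lattices}

Extend the five real embeddings of $K_0$ to $K$ by $k$-linearity. If $\tau$ is one of them, let $\Phi_\tau$ be the CM type consisting of $\bar\tau$ and the other four. These are the types for which $\omega$ has type $(4,1)$. They are primitive, since $k$ is the only proper CM subfield of $K$ and $\Phi_\tau$ is not induced from $k$. An abelian variety of type $\Phi_\tau$ is therefore simple, with $\End^0=K$.

A \emph{$\tau$-lattice} is a pair $(\Lambda,\beta)$, where $\beta\in K_0$ is negative at $\tau$ and positive at the other real places, and $\Lambda\subset K$ is an $\EEE$-lattice that is self-dual for the hermitian form $\Tr_{K/k}(\beta x\bar y)$. Its \emph{order} is $\OOO=\{a\in K:a\Lambda\subset\Lambda\}$. We call $(\Lambda,\beta)$ and $(a\Lambda,\beta/a\bar a)$ equivalent for $a\in K^\times$.

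The form $\Tr_{K/\QQ}(\beta x\bar y/\theta)$ is a principal polarization of $\CC^5/\Phi_\tau(\Lambda)$, whose endomorphism ring is $\OOO$. In this way the classes of $\tau$-lattices classify the principally polarized fivefolds with a $K$-action of type $\Phi_\tau$ for which $\EEE$ acts integrally \cite[\S14]{Shimura}. By (\ref{sub:facts}), each class gives a smooth cubic surface. Let $X_\tau$ be the set of these surfaces, and let $X_\tau(\OOO)$ be the subset coming from lattices of order $\OOO$. Every $S$ with $\End^0J(S)\cong K$ lies in some $X_\tau$.

An isomorphism between a surface of $X_\tau$ and one of $X_{\tau'}$ induces an automorphism of $K$ that matches the two types. It fixes $k$, because the multiplicities $4$ and $1$ differ, and it is the identity if $\tau=\tau'$. So $X_\tau$ is in bijection with the set of classes of $\tau$-lattices. If $K_0$ is not cyclic, the five sets $X_\tau$ are disjoint. If $K_0$ is cyclic they coincide: for $g\in\Gal(K/k)$,
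\begin{equation}
\label{eq:twist}
 \text{the $\tau g$-lattice $(\Lambda,\beta)$ and the $\tau$-lattice $(g\Lambda,g\beta)$}
\end{equation}
give the same surface.

An element $\gamma\in\Aut(\CC)$ carries $X_\tau(\OOO)$ to $X_{\gamma\tau}(\OOO)$, where $\gamma\tau$ is read as an embedding of $K_0$. Here, if $\gamma$ moves $\omega$, we compose the transported action of $K$ with complex conjugation. This preserves $\OOO$ because $\Lambda$ is self-dual. In particular, complex conjugation of surfaces sends $(\Lambda,\beta)$ to $(\bar\Lambda,\beta)$.

\subsection{Existence}

A subscript $p$ denotes tensor product with $\ZZ_p$.

\begin{proposition}
\label{prop:exist}
If $\OOO=\OOO_K$, or $\OOO=R[\omega]$ with $R$ Gorenstein, then $X_\tau(\OOO)$ is not empty.
\end{proposition}

\begin{proof}
We claim that for every $p$ the dual of $\OOO_p$ under $\Tr_{K/k}$ has the form $b_p\OOO_p$ with $b_p\in(K_0)_p^\times$. For $R[\omega]=R\otimes\EEE$ this is the Gorenstein property. For $\OOO_K$ we must show that the different $\fd_{K/k}$ is extended from $K_0$. It is stable under conjugation, so it suffices that its valuation be even at each prime $\fP$ ramified over $K_0$. This follows from $\theta\fd_{K/k}=\fd_{K/K_0}\fd_{K_0/\QQ}$. Indeed, at $\fP$ the valuation of $\theta$ is odd, that of $\fd_{K/K_0}$ is one, and that of $\fd_{K_0/\QQ}$ is even.

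Take $b_p=1$ for almost all $p$. Complete $(b_p)$ to an id\`ele $b$ of $K_0$ by placing $-1$ at $\tau$ and $1$ at the other real places. Let $\eta$ be the quadratic id\`ele class character of $K/K_0$. Replacing $b_3$ by $-b_3$ multiplies $\eta(b)$ by the product of Hilbert symbols
\[
 \prod_{\fp\mid3}(-1,-3)_\fp=(-1,-3)_3^{\,5}=-1 .
\]
We may thus assume $\eta(b)=1$. By class field theory, $b=\beta x\bar x$ with $\beta\in K_0^\times$ and $x$ an id\`ele of $K$. Then $\beta$ has the required signs. The lattice with completions $\Lambda_p=x_p\OOO_p$ is self-dual for $\beta$ and has order $\OOO$.
\end{proof}

\begin{proposition}
\label{prop:parity}
Let $(p,\pi)$ be $(2,2)$ or $(3,\theta)$. The order $\OOO$ of a $\tau$-lattice never satisfies $\OOO_p=\EEE_p+\pi\OOO_{K,p}$.
\end{proposition}

\begin{proof}
Suppose it does, and work at $p$. Let $M=\OOO_K\Lambda$. Its dual $M^\vee$ is the largest $\OOO_K$-module in $\Lambda$, so $M^\vee=\fa M$ for an ideal $\fa\supset\pi\OOO_K$. Since $\fa\Lambda\subset\Lambda$, we have $\fa\subset\OOO$. The ideal $\fa/\pi\OOO_K$ of $\OOO_K/\pi\OOO_K$ then lies in the field of scalars $\EEE/\pi$, so it is zero. Thus $M/M^\vee=M/\pi M$ has length five over $\EEE$. But $M/\Lambda$ and $\Lambda/M^\vee$ have the same length by duality, which is a contradiction.
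\end{proof}

These two propositions prove part (a).

\subsection{The Galois action}

Let $U$ be the group of finite id\`eles $u$ of $K$ with $u\bar u=1$. Put $U_\QQ=U\cap K^\times$ and $U_\OOO=U\cap\prod_p\OOO_p^\times$, and define
\[
 \Cl^1(\OOO)=U/U_\QQ U_\OOO .
\]
The rule $(\Lambda,\beta)\mapsto(u\Lambda,\beta)$ defines a free action of $\Cl^1(\OOO)$ on $X_\tau(\OOO)$.

\begin{proposition}
\label{prop:galois}
The groups $\Aut(\CC/\tau K)$ and $\Cl^1(\OOO)$ have the same orbits on $X_\tau(\OOO)$.
\end{proposition}

\begin{proof}
An automorphism of $\CC$ preserves $\Phi_\tau$ exactly when it fixes $k$ and $\tau$. So the reflex field is $\tau K$. We identify it with $K$, and the reflex norm is then $r(x)=N_{K/k}(x)\,\bar x/x$.

Let $\gamma\in\Aut(\CC/K)$ induce the Artin symbol of the finite id\`ele $x$, and let $n$ be the absolute norm of the ideal of $x$. The main theorem of complex multiplication \cite[Theorem 18.6]{Shimura}, which holds for arbitrary lattices, says that $\gamma$ sends $(\Lambda,\beta)$ to $(r(x)^{-1}\Lambda,n\beta)$. Since $k$ has class number one, $N_{K/k}(x)=ae$ with $a\in k^\times$ and $e\in\prod\EEE_p^\times$. Then $n=a\bar a$ and $e\Lambda=\Lambda$. The new pair is therefore equivalent to $(u\Lambda,\beta)$ with $u=x/\bar x$. By Hilbert's Theorem 90, every $u\in U$ has this form.
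\end{proof}

\begin{proposition}
\label{prop:H}
We have $\OOO_K^\times=\mu_6\OOO_{K_0}^\times$ and $|\Cl^1(\OOO_K)|=H$.
\end{proposition}

\begin{proof}
The map $\epsilon\mapsto\epsilon/\bar\epsilon$ sends $\OOO_K^\times$ into $\mu_6$, and it sends $\mu_6$ onto $\mu_3$. It omits $-1$, since an element of $\theta K_0^\times$ has odd valuation at a ramified prime. Its image is thus $\mu_3$, which gives the first assertion.

Let $I\supset P$ be the groups of fractional and of principal ideals of $K$. Let $I^+\supset P^+$ be their subgroups fixed by conjugation, and let $P_0$ be the group of principal ideals of $K_0$. The group $U/U_{\OOO_K}$ consists of the ideals $\fa$ with $\fa\bar\fa=1$, that is, of the ideals $\fb/\bar\fb$. Hence $\Cl^1(\OOO_K)\cong I/PI^+$. Now $[I^+:P_0]=2^th(K_0)$, and $(a)\mapsto a/\bar a$ identifies $P^+/P_0$ with $\mu_6/\mu_3$. So $[PI^+:P]=[I^+:P^+]=2^{t-1}h(K_0)$.
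\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm:count}, parts (b) and (c).}
Define the \emph{genus} of $(\Lambda,\beta)$ to be the class of $\beta$ modulo norms from $K^\times$. By Proposition \ref{prop:exist} there is a $\tau$-lattice $(\Lambda_0,\beta_0)$ of order $\OOO_K$. The others are the pairs $(\fa\Lambda_0,\alpha\beta_0)$ with $\alpha$ totally positive and $\alpha\fa\bar\fa=1$. The $\alpha$ that occur are those which are local norms everywhere except possibly at the $t$ ramified primes. By class field theory, their classes modulo global norms correspond to the vectors of $t$ signs $(\alpha,-3)_\fp$ with product one. So $X_\tau(\OOO_K)$ consists of $2^{t-1}$ genera.

Two members of one genus can be given the same $\beta$, and their lattices then differ by an ideal $\fa$ with $\fa\bar\fa=1$. Thus each genus is one orbit of $\Cl^1(\OOO_K)$ and has $H$ elements. Consequently $|X_\tau(\OOO_K)|=h^-$, and (b) follows from (\ref{sub:lattices}).

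Complex conjugation preserves each genus. So by Proposition \ref{prop:galois} the genera are the orbits of $\Aut(\CC/\tau K_0)$. If $K_0$ is not cyclic, $\Aut(\CC)$ permutes the five disjoint sets $X_\tau(\OOO_K)$ transitively, and (c) follows. It also follows if $K_0$ is cyclic and $t=1$.

There remains the case in which $K_0$ is cyclic and $3$ splits. The sixteen genera are then labelled by the vectors of five signs $(\beta,-3)_\fp$, $\fp\mid3$, having a certain fixed product. Take $\gamma\in\Aut(\CC/k)$ with $\gamma\tau=\tau g$ and $g\ne1$. It carries $(\Lambda,\beta)$ to a $\tau g$-lattice $(\Lambda',\beta')$. It induces a $K$-linear isomorphism of rational $3$-adic Tate modules, and this multiplies the Weil pairing by the cyclotomic character of $\gamma$. That number lies in $1+3\ZZ_3$ and so is a square. Hence $\beta'/\beta$ is a norm at every $\fp\mid3$. By (\ref{eq:twist}), the new surface has the genus of $g\beta'$. Thus $\gamma$ permutes the five signs cyclically. Exactly one of the two constant vectors has the prescribed product. So one genus is fixed, and the other fifteen fall into three cycles of length five. \qed

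\section{Proof of the third theorem}

\subsection{Reduction to the maximal order}

\begin{proposition}
\label{prop:reduce}
Suppose that $S\in X_\tau(\OOO)$ has at most four conjugates under $\Aut(\CC/k)$. Then $K_0$ is cyclic, $H=1$ and $\OOO=\OOO_K$.
\end{proposition}

\begin{proof}
The group $\Aut(\CC/k)$ is transitive on the five embeddings $\tau$. So the sets $X_\tau$ cannot be disjoint, and $K_0$ is cyclic. The stabilizer of $S$ has index at most four, so it maps onto $\Gal(K/k)$. By (\ref{eq:twist}), $\OOO$ is stable under $\Gal(K/k)$, which therefore acts on $\Cl^1(\OOO)$.

For $u\in U$ write $N_{K/k}(u)=ae$ with $a\in k^\times$ and $e\in\prod\EEE_p^\times$. The positive rational number $a\bar a$ is a unit at every prime, so it equals one. Hence $a\in U_\QQ$ and $e\in U_\OOO$. The norm element of $\Gal(K/k)$ thus annihilates $\Cl^1(\OOO)$, which is therefore a module over $\ZZ[e^{2\pi i/5}]$. Every residue field of this ring has at least five elements, while $|\Cl^1(\OOO)|\le4$ by Proposition \ref{prop:galois}. So $\Cl^1(\OOO)$ is trivial.

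Its quotient $\Cl^1(\OOO_K)$ is then trivial too, and $H=1$. Moreover $U_{\OOO_K}\subset U_\QQ U_\OOO$ and $U_\QQ\cap U_{\OOO_K}=\mu_6\subset U_\OOO$. So for every $p$, the ring $\OOO_p$ contains all $u\in\OOO_{K,p}$ with $u\bar u=1$. We deduce that it is maximal.

Let $p$ be odd and put $R=\OOO_{K_0,p}$, so that $\OOO_{K,p}=R+\theta R$. If $y\in R$ and $1+3y^2$ is a unit, then $u=(1-\theta y)/(1+\theta y)$ lies in $\OOO_p$. So does $1+u=2/(1+\theta y)$. This element is invertible in $\OOO_{K,p}$, hence in $\OOO_p$, and it follows that $\theta y\in\OOO_p$. For $p=3$ every $y$ qualifies. For $p\ge5$ at most two values of $y$ are excluded in each residue field, so every element of $R$ is a sum of two that qualify. In both cases $\theta\OOO_{K,p}\subset\OOO_p$. This settles $p\ge5$.

If $p=2$ or $3$ splits in $K_0$, then $\OOO_{K,p}=\EEE_p^5$. The elements of $\mu_6^5$ generate it as an $\EEE_p$-algebra. If $2$ is inert, then $K_2$ is unramified of degree ten over $\QQ_2$. Its ring of integers is generated by a primitive $33$rd root of unity $u$, and $u\bar u=u^{1+32}=1$. If $3$ is inert, then $\OOO_3/\theta\OOO_{K,3}$ is a subfield of $\FF_{3^5}$. It is not $\FF_3$, by Proposition \ref{prop:parity}, so it is the whole field.
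\end{proof}

Conversely, if $K_0$ is cyclic and $H=1$, then by Theorem \ref{thm:count}(c) exactly one surface with $\End J(S)\cong\OOO_K$ has field of moduli $\QQ$. It is defined over $\QQ$ by (\ref{sub:facts}). Any other has degree five over $\QQ$, and so also over $k$. Theorem \ref{thm:main} is therefore reduced to the following statement.

\begin{proposition}
\label{prop:fields}
A cyclic quintic field has $H=1$ if and only if its conductor is $11$ or $41$.
\end{proposition}

From now on $K_0$ is cyclic of conductor $f$. Recall that $f$ is a product of distinct factors, each equal to $25$ or to a prime $p\equiv1\pmod5$. Let $\psi$ be a character of order five belonging to $K_0$. It is even and primitive modulo $f$. Let $\chi$ be the character of $k$. The discriminants of $K_0$ and $K$ have absolute values $f^4$ and $3^5f^8$.

\subsection{Restrictions on the conductor}

\begin{proposition}
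\label{prop:ramified}
If $H=1$, no prime $p\equiv1\pmod3$ divides $f$.
\end{proposition}

\begin{proof}
Otherwise $p=\pi\bar\pi$ in $\EEE$ and $\pi\OOO_K=\fP^5$ with $\fP\ne\bar\fP$. Since $H=1$, we have $\fP/\bar\fP=(a)$ with $a\bar a=1$. The unit $a^5\bar\pi/\pi$ has all its absolute values equal to one, so it lies in $\mu_6$. Thus $a^5\in k$. But $a\notin k$, since its valuation at $\fP$ is one. For a generator $g$ of $\Gal(K/k)$, the quotient $ga/a$ is then a primitive fifth root of unity in $K$, which is impossible.
\end{proof}

In the next estimate we retain the Euler factors at $2$ and $3$. This keeps the bound small enough for the remaining cases to be done by hand.

\begin{proposition}
\label{prop:bound}
If $f\ge431$, then $H>0.086\,f^{8/5}/(\log f)^4>1$.
\end{proposition}

\begin{proof}
Let $\rho$ and $\rho_0$ be the residues of $\zeta_K$ and $\zeta_{K_0}$ at $1$. The analytic class number formula and Proposition \ref{prop:H} give
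\begin{equation}
\label{eq:cnf}
 h^-=\frac{6\cdot3^{5/2}}{(2\pi)^5}\,f^2\,\frac{\rho}{\rho_0}>0.00955\,f^2\,\frac{\rho}{\rho_0}.
\end{equation}
Put $z_2(s)=(1-4^{-s})^{-5}$ if $2$ splits in $K_0$, and $z_2(s)=1$ otherwise. Put $z_3(s)=(1-3^{-s})^{-5}$ if $3$ splits in $K_0$, and $z_3(s)=1$ otherwise. Then $z_2(s)z_3(s)=\sum N\fa^{-s}$, the sum running over a set $\mathcal S$ of integral ideals of $K$. Let $G(s)=\Gamma(s)^5z_2(s)z_3(s)$.

We first bound $\rho$ from below. Let $C=3^{5/2}f^4/(2\pi)^5$. Let $\phi>0$ be the fivefold multiplicative convolution of $e^{-x}$, whose Mellin transform is $\Gamma(s)^5$. Let $\Theta(x)=\sum\phi(xN\fa/C)$, summed over all nonzero integral ideals, and let $\Theta_{\mathcal S}$ be the partial sum over $\mathcal S$. Hecke's integral formula, which is equivalent to the functional equation, reads
\[
 C^s\Gamma(s)^5\zeta_K(s)=\frac{C\rho}{s(s-1)}+\int_1^\infty\Theta(x)(x^s+x^{1-s})\frac{dx}x .
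\]
For $0<s<1$ the left side is at most zero. Indeed $\zeta(s)<0$ and $L(s,\chi)>0$, and the other eight $L$-factors of $\zeta_K$ occur in conjugate pairs. Take $s=0.9$. Since $x^{0.9}-x^{0.6}$ is negative for $x<1$, we get
\[
 \frac{C\rho}{0.09}\ \ge\ \int_0^\infty\Theta_{\mathcal S}(x)(x^{0.9}-x^{0.6})\frac{dx}x
 \ =\ C^{0.9}G(0.9)-C^{0.6}G(0.6).
\]
The values needed are
\[
\begin{array}{c|ccc}
 s&\Gamma(s)^5&(1-4^{-s})^{-5}&(1-3^{-s})^{-5}\\ \hline
 0.9&1.3935\ldots&5.433\ldots&10.24\ldots\\
 0.6&7.324\ldots&17.41\ldots&38.15\ldots
\end{array}
\]
In every case $G(0.6)/G(0.9)<5.26\cdot3.21\cdot3.73<63$. For $f\ge431$ we have $C>5.4\cdot10^7$, so $C^{-0.3}<0.0048$ and $1-63\,C^{-0.3}>0.69$. Also $C^{-0.1}>1.9f^{-2/5}$. Writing $z_p$ for $z_p(0.9)$, we obtain
\begin{equation}
\label{eq:lower}
 \rho>0.09\cdot1.9\cdot0.69\cdot1.39\;z_2z_3f^{-2/5}>0.164\,z_2z_3f^{-2/5}.
\end{equation}

Next we bound $\rho_0=\prod_{j=1}^4|L(1,\psi^j)|$ from above. For an even primitive character $\lambda$ of odd conductor $f>1$, Ramar\'e \cite{Ramare} and Louboutin \cite{L1} proved, respectively,
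\[
 |L(1,\lambda)|\le\tfrac12\log f,\qquad
 \bigl|(1-\tfrac12\lambda(2))L(1,\lambda)\bigr|\le\tfrac14(\log f+2.82).
\]
If $2$ splits, we use the first bound together with $16z_2>86$. If $2$ is inert, then $\prod_j|1-\psi^j(2)/2|=31/16$. As $\log f>6$, the second bound then gives $\rho_0\le(1.5\log f)^4/496$. In both cases
\begin{equation}
\label{eq:upper}
 \rho_0<z_2(\log f)^4/86 .
\end{equation}
Finally $z_3/2^{t-1}\ge0.64$, whether or not $3$ splits. Combining (\ref{eq:cnf}), (\ref{eq:lower}) and (\ref{eq:upper}) gives
\[
 H>0.00955\cdot0.164\cdot0.64\cdot86\,\frac{f^{8/5}}{(\log f)^4}>0.086\,\frac{f^{8/5}}{(\log f)^4}.
\]
The function $f^{8/5}/(\log f)^4$ increases for $\log f>5/2$, and it exceeds $12$ at $f=431$.
\end{proof}

\section{Computations}

We now finish the proof of Proposition \ref{prop:fields}. By Propositions \ref{prop:ramified} and \ref{prop:bound}, if $H=1$ then $f<431$, and every prime factor of $f$ is $5$ or is congruent to $11$ modulo $30$. So $f$ is one of
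\[
 11,\ 25,\ 41,\ 71,\ 101,\ 131,\ 191,\ 251,\ 275,\ 281,\ 311,\ 401 .
\]
There are four fields of conductor $275$ and one for each of the other values. Let $\zeta=e^{2\pi i/5}$.

\begin{proposition}
We have $h^-=N_{\QQ(\zeta)/\QQ}(\Sigma)$, where $\Sigma=\sum_{0<a<f/3}\psi(a)$.
\end{proposition}

\begin{proof}
By \cite[Theorem 4.17]{Washington} and Proposition \ref{prop:H}, $h^-=6\prod(-\frac12B_{1,\lambda})$, where $\lambda$ runs over the five odd characters $\chi\psi^j$. The factor for $\chi$ is $1/6$. Write the residues modulo $3f$ as $3a+fb$. With braces denoting fractional parts,
\[
 B_{1,\chi\psi}=\chi(f)\psi(3)\sum_{0<a<f}\psi(a)\Bigl(\Bigl\{\frac af+\frac13\Bigr\}-\Bigl\{\frac af-\frac13\Bigr\}\Bigr).
\]
The difference in parentheses is $2/3$ for $f/3<a<2f/3$ and $-1/3$ otherwise. Since $\psi$ is even and has sum zero, the last sum equals $-2\Sigma$. Thus $-\frac12B_{1,\chi\psi}$ is a root of unity times $\Sigma$, and we take the norm.
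\end{proof}

Let $n_j$ be the number of integers $0<a<f/3$ with $\psi(a)=\zeta^j$. Put $c_r=\sum_jn_jn_{j+r}$, with indices modulo five. Multiplying $|\Sigma|^2$ by its conjugate in $\QQ(\sqrt5)$ gives
\[
 4h^-=(2c_0-c_1-c_2)^2-5(c_1-c_2)^2 .
\]
For $f\ne275$ we normalize $\psi=\psi_f$ by $\psi(2)=\zeta$. The exception is $f=251$, where $\psi(2)=1$ and we take $\psi(3)=\zeta$. The row $275_j$ refers to $\psi_{25}\psi_{11}^j$.
\[
\begin{array}{r|l|r@{\qquad}r|l|r}
 f&(n_0,\dots,n_4)&h^-&f&(n_0,\dots,n_4)&h^-\\ \hline
 11&(1,1,0,1,0)&1&275_1&(12,16,16,10,12)&976\\
 25&(2,1,2,2,0)&11&275_2&(14,10,12,13,17)&571\\
 41&(3,3,3,3,1)&16&275_3&(17,12,13,13,11)&431\\
 71&(3,5,6,4,5)&41&275_4&(15,11,13,14,13)&101\\
 101&(6,8,5,6,8)&61&281&(21,17,16,22,17)&781\\
 131&(6,10,7,10,10)&181&311&(22,23,20,22,16)&1441\\
 191&(15,12,13,12,11)&101&401&(25,28,25,24,31)&1171\\
 251&(18,17,16,17,15)&31&&&
\end{array}
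\]
For example, when $f=41$ the exponents of $\psi(1),\dots,\psi(13)$ are
\[
 0,\ 1,\ 0,\ 2,\ 2,\ 1,\ 4,\ 3,\ 0,\ 3,\ 3,\ 2,\ 1,
\]
so that $\Sigma=-2\zeta^4$.

The equation $H=1$ requires $h^-=1$ or $16$, which leaves only $f=11$ and $f=41$. For $f=11$ the prime $3$ is inert and $H=h^-=1$. For $f=41$ it splits, since $3\equiv11^5\pmod{41}$, and $H=16/2^4=1$. This proves Proposition \ref{prop:fields}, and with it Theorem \ref{thm:main}. \qed

\section{Problems}

Our methods leave the following questions open.

\begin{itemize}
\renewcommand{\labelitemi}{$\circ$}
\parskip5pt
\item {\it Write down the two surfaces.} Each is given by a rational cubic form. Since the surface has no automorphisms, this form is unique up to scalars and rational changes of coordinates. The proof does not produce it.

\item {\it List the cubic surfaces over $\QQ$ whose abelian variety is of CM type but not simple.} These are the cases $m\le4$ of Theorem \ref{thm:period}. The automorphisms of the definite lattice in $W^\perp$ now affect the field of moduli.

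\item {\it List the surfaces of degree five with simple abelian variety of CM type.} By Theorem \ref{thm:count}, this includes finding all non-cyclic totally real quintic fields with $H=1$.
\end{itemize}

\end{document}
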